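# Short Proofs and a Correction for Distribution Privacy Under Function Recoverability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user wishes to hide a probability mass function from a querier, while releasing $n$ randomized responses that each reveal a given function of the data with probability at least $\rho$. Nageswaran and Narayan gave a converse theorem and an achievability theorem for the resulting divergence-based privacy. We derive their achievability theorem from a stronger bound, valid for all estimators and all $n$, whose proof is a two-point argument. Their converse theorem is false as stated: a four-symbol example violates it. We give a short proof of it, with an explicit rate, for responses that depend on the data only through the function value. For unrestricted responses, we identify the true limiting privacy and determine exactly when it equals the limit claimed in their converse.

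## I. Introduction

A user draws independent and identically distributed (i.i.d.) data from a probability mass function (pmf) on a finite set, and passes each sample through a fixed stochastic matrix. Each output must equal a given function $f$ of the sample with probability at least $\rho$. A querier, who knows the matrix, estimates the pmf from $n$ outputs. *Distribution $\rho$-privacy* $\pi_n(\rho)$ is the largest minimax divergence risk that the user can force on the querier.

Nageswaran and Narayan [1] introduced this problem and compared $\pi_n(\rho)$ with a quantity $\omega(\rho)$, called worst-case privacy, that does not depend on $n$. They have two main theorems. The converse [1, Theorem 4] states that $\pi_n(\rho)\le\omega(\rho)+\Gamma_n(\rho)$ for $\rho>1/2$, with $\Gamma_n(\rho)\to0$. The achievability theorem [1, Theorem 5] improves on $\omega(\rho)$ by $O(1/n)$, for suitable large $n$, against "smooth" estimators.

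Our results are as follows.

- **The achievability theorem is proved in full**, from a bound that needs no smoothness and gives a gain of order $n^{-1/2}$ unless $1/\rho$ is an integer. The proof uses one matrix and one change of measure. It replaces the merging of output symbols, concentration estimate, case analysis and explicit minmax computation of [1].
- **The converse theorem cannot be proved as stated, because it is false.** It fails whenever $1/2<\rho<1$ and at least two values of $f$ have more than one preimage.
- **Every assertion of the converse holds for locally identical responses**, the class to which [1] attempts to reduce the problem. A first-moment bound replaces the large deviations analysis of [1] and gives a rate.
- **For unrestricted responses**, we give a formula for $\lim_n\pi_n(\rho)$, and prove the limit claimed in the converse in every case in which it is true.

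The model grew out of work on data privacy under function recoverability [2], continued in [3]; see also the dissertation [4]. We know of no other proof of the two theorems and of no earlier correction. Related lines of work treat distribution estimation under local differential privacy [5], [6], and under divergence loss without privacy [7], [8].

From [1] we take the estimator in the converse and the use of Pinsker's inequality to analyze it. We also take the matrix in the achievability proof, and the idea of perturbing a point mass. The other tools are classical: Le Cam's two-point method [9, Ch. 2], the Donsker–Varadhan change of measure [10], a reverse Pinsker inequality (cf. [11]), and the maximal-determinant argument behind Auerbach bases and barycentric spanners [12]. All are proved in the forms needed, and no result of [1] is assumed.

Section II describes the model and gives the counterexample. Section III states the theorems, and Section IV proves them. Section V contains two consequences and some open questions.

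## II. Preliminaries and Worst-Case Privacy

Let $|\mathcal X|=r$, and let $f$ map $\mathcal X$ onto $\mathcal Z=\{0,\ldots,k-1\}$, $2\le k\le r$. Label the atoms $A_j=f^{-1}(j)$ so that their sizes satisfy $m_0\ge\cdots\ge m_{k-1}\ge1$. The sets of pmfs on $\mathcal X$ and $\mathcal Z$ are $\Delta_r$ and $\Delta_k$. We write $\delta_x$ for a point mass and $\|\cdot\|$ for the $\ell_1$-norm. Logarithms are natural, and the formulas of [1] are converted from bits accordingly. Besides Jensen's and the log-sum inequalities, we use the standard bounds

$$\tfrac12\|p-q\|^2\le D(p\|q)\le\sum_{j:\,q(j)>0}\frac{(p(j)-q(j))^2}{q(j)},\tag{1}$$

for $p$ supported within the support of $q$. The first is Pinsker's inequality [13, Lemma 11.6.1], and the second follows from $\ln v\le v-1$.

**Definition 1.** A *$\rho$-recoverable query response* ($\rho$-QR) is a stochastic matrix $W:\mathcal X\to\mathcal Z$ with $W(f(x)|x)\ge\rho$ for all $x$. It is *locally identical* if its row $W(\cdot|x)$ depends only on $f(x)$.

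**Definition 2.** With $Z_1,\ldots,Z_n$ i.i.d. with pmf $PW$, let

$$\pi_n(W)=\inf_{\widehat P_n:\mathcal Z^n\to\Delta_r}\ \sup_{P\in\Delta_r}\ \mathbb E\,D\big(P\,\|\,\widehat P_n(Z^n)\big).$$

Then $\pi_n(\rho)$ is the supremum of $\pi_n(W)$ over all $\rho$-QRs, as in [1]. The supremum over locally identical $\rho$-QRs is denoted by $\pi_n^{lo}(\rho)$.

Let $l$ be the largest integer with $l\le k$ and $l\rho\le1$. Set

$$A=A_0\cup\cdots\cup A_{l-1},\qquad M=|A|,\qquad \omega(\rho)=\ln M.$$

In particular, $\omega(\rho)=\ln m_0$ for $\rho>1/2$.

The querier cannot distinguish the members of a *fiber* $F(W,Q)=\{P\in\Delta_r:PW=Q\}$. For a nonempty fiber, let

$$C(W,Q)=\inf_{R\in\Delta_r}\ \sup_{P\in F(W,Q)}D(P\|R).$$

This is the minimax redundancy of the fiber (cf. [14]). The infimum may be restricted to $R$ of full support, since mixing $R$ with weight $\tau$ of the uniform pmf adds at most $-\ln(1-\tau)$.

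**Lemma 1.** *For every $n$ and every nonempty fiber, $\pi_n(W)\ge C(W,Q)$. In particular,*

$$\pi_n(\rho)\ge\pi_n^{lo}(\rho)\ge\omega(\rho).\tag{2}$$

**Proof.** The pmf $R=\mathbb E\,\widehat P_n(Z^n)$ is the same for all $P\in F(W,Q)$, and $\mathbb E\,D(P\|\widehat P_n(Z^n))\ge D(P\|R)$ by convexity. For (2), let the rows indexed by $A$ be uniform on $\{0,\ldots,l-1\}$, and let the others be $\delta_{f(x)}$. The point masses on $A$ then lie in one fiber, and every $R$ has $R(x)\le1/M$ for some $x\in A$. ∎

**Counterexample to [1, Theorem 4].** Let $A_0=\{a,b\}$, $A_1=\{c,d\}$ and $\rho=2/3$. Take the $\rho$-QR

$$W(\cdot|a)=(1,0),\qquad W(\cdot|b)=(\tfrac23,\tfrac13),\qquad W(\cdot|c)=W(\cdot|d)=(\tfrac13,\tfrac23).$$

The pmfs $\delta_b$, $\frac12(\delta_a+\delta_c)$ and $\frac12(\delta_a+\delta_d)$ all have output pmf $(\frac23,\frac13)$. If each has divergence at most $C$ from $R$, then $R(b)\ge e^{-C}$, and both $R(a)R(c)$ and $R(a)R(d)$ are at least $e^{-2C}/4$. Hence

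$$1\ge e^{-C}+R(a)+\frac{e^{-2C}}{2R(a)}\ge(1+\sqrt2)\,e^{-C}.$$

By Lemma 1, $\pi_n(2/3)\ge\ln(1+\sqrt2)$ for every $n$. But [1, Theorem 4] asserts that $\pi_n(2/3)\to\omega(2/3)=\ln2$.

*Remark.* The error lies in [1, Lemma 8], which makes $W$ locally identical by averaging its rows within each atom, with weights given by $P$. The new matrix depends on $P$. In Definition 2, however, the matrix is fixed before the estimator, and $P$ is chosen last.

## III. Converse and Achievability Theorems

Let $\rho>1/2$, and let $\mathcal V(\rho)$ be the set of stochastic matrices on $\mathcal Z$ with diagonal entries at least $\rho$. Each $V\in\mathcal V(\rho)$ is invertible by Lemma 2(i) below. Let $T$ be the type (empirical pmf) of $Z^n$. Following [1], let $\widehat\beta$ minimize $D(T\|\beta V)$ over $\beta\in\Delta_k$, with ties broken by any fixed rule, and set

$$\kappa_n(j)=\frac{n\widehat\beta(j)+1}{n+k},\qquad \Gamma_n(\rho)=\sup_{V\in\mathcal V(\rho)}\ \sup_{\beta\in\Delta_k}\ \mathbb E\,D(\beta\|\kappa_n),$$

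where the $Z_i$ are i.i.d. with pmf $\beta V$. Thus $\widehat\beta V$ is the reverse I-projection used in [1], and $\Gamma_n(\rho)$ is the remainder term defined there.

**Theorem 1 (converse).** *For $1/2<\rho\le1$ and every $n\ge1$,*

$$\pi_n^{lo}(\rho)\le\omega(\rho)+\Gamma_n(\rho)\tag{3}$$

*and*

$$\Gamma_n(\rho)\le\big(1+\ln(n+k)\big)\left(\frac{\sqrt{2k/n}}{2\rho-1}+\frac kn\right).\tag{4}$$

*Consequently, $\Gamma_n(\rho)\to0$ and $\pi_n^{lo}(\rho)\to\omega(\rho)$.*

*Remark.* This is [1, Theorem 4] with $\pi_n^{lo}$ in place of $\pi_n$. The two statements coincide if $\rho=1$ or $f$ is one-to-one, since every $\rho$-QR is then locally identical.

Next, let $1/k<\rho\le1$, so that $l\le k-1$. Define a locally identical $\rho$-QR $W^*$ by

$$W^*(\cdot|x)=\begin{cases}Q_0=(\underbrace{\rho,\ldots,\rho}_{l},\,1-l\rho,\,0,\ldots,0),&x\in A,\\ \delta_{f(x)},&x\notin A.\end{cases}$$

This matrix is used in [1] when $l>\lfloor k/2\rfloor$. It suffices for every $l$.

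**Theorem 2 (achievability).** *For $1/k<\rho\le1$ and every $n\ge1$,*

$$\pi_n(W^*)\ge\omega(\rho)+\frac1{e^3M}\sqrt{\frac{1-l\rho}{n}}.\tag{5}$$

To state [1, Theorem 5], let $b=\lfloor k/l\rfloor$ and define

$$\begin{aligned}
b\ge2:&\quad s=\frac{1-l\rho}{b-1},& M'&=\sum_{j=l}^{bl-1}m_j,& \mu_n&=\frac{\min\{\lceil ns\rceil/n,\ l\rho\}-s}{l\rho-s};\\
b=1:&\quad s=1-l\rho,& M'&=m_l,& \mu_n&=\frac{\lceil ns\rceil/n-s}{l\rho}.
\end{aligned}$$

Let $L_n=\ln\big(1+\frac{M'\mu_n}{eM}\big)$ if $M'\le M$, and $L_n=\mu_n\ln(M'/M)$ otherwise. The bound of [1] involves

$$\Lambda_n=L_n-\varepsilon_n,\qquad \lambda_n=1-3n^{-\zeta}\exp\left(\frac{4(b+k-bl-1)\sqrt\zeta}{5\sqrt e}\right),\quad \zeta>1.$$

Here $\varepsilon_n\ge0$ is the smoothness penalty $\hat\gamma_n/c_n$ of [1], which tends to $0$ by definition.

**Corollary ([1, Theorem 5]).** *Let $1/k<\rho\le1$, and let $\mathcal S_n$ be any class of estimators, for instance the smooth ones. For all $n$ large enough,*

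$$\inf_{\widehat P_n\in\mathcal S_n}\ \sup_{P}\ \mathbb E\,D\big(P\|\widehat P_n(Z^n)\big)\ge\big(\omega(\rho)+\Lambda_n\big)\lambda_n$$

*under $W^*$. Moreover, $\Lambda_n\to0$, $\lambda_n\to1$, and the left side is at least $\omega(\rho)$ for every $n$.*

Our last theorem corrects the limit for unrestricted responses. Let $\Omega(\rho)$ be the supremum of $C(W,Q)$ over all $\rho$-QRs $W$ and all nonempty fibers.

**Theorem 3.** *(i) For $0\le\rho\le1$, we have $\pi_n(\rho)\ge\Omega(\rho)$ for every $n$, and $\pi_n(\rho)\to\Omega(\rho)$.*

*(ii) For $1/2<\rho\le1$,*

$$\ln\big(m_0-1+m_1^{(1-\rho)/\rho}\big)\le\Omega(\rho)\le\ln(r-k+1).\tag{6}$$

*(iii) For $1/2<\rho\le1$, we have $\pi_n(\rho)\to\omega(\rho)$ if and only if $\rho=1$ or $m_1=1$.*

*Remark.* If $1/2<\rho<1$ and $m_1\ge2$, then by (4) and (6) the inequality $\pi_n(\rho)\le\omega(\rho)+\Gamma_n(\rho)$ also fails, for all large $n$.

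## IV. Proofs of Theorems 1, 2 and 3

### A. Technical Lemma

The following elementary facts are proved in the Appendix.

**Lemma 2.** *(i) If $V\in\mathcal V(\rho)$, then $\|vV\|\ge(2\rho-1)\|v\|$ for all $v\in\mathbb R^k$.*

*(ii) If $T$ is the type of $n$ i.i.d. samples from $\alpha\in\Delta_k$, then $\mathbb E\,D(T\|\alpha)\le k/n$.*

*(iii) If $\beta,\kappa\in\Delta_k$ and $\min_j\kappa(j)\ge c>0$, then $D(\beta\|\kappa)\le\frac12\big(1+\ln\frac1c\big)\|\beta-\kappa\|$.*

### B. Proof of Theorem 1

Let $W$ be locally identical, and let $V\in\mathcal V(\rho)$ have as its $j$th row the common row of $W$ on $A_j$. For $P\in\Delta_r$, put $\beta(j)=P(A_j)$, so that $PW=\beta V$. The querier uses $\widehat P_n(x)=\kappa_n(j)/m_j$ for $x\in A_j$. Since $P(x)\le\beta(j)$ on $A_j$ and $m_j\le m_0$,

$$D(P\|\widehat P_n)=\sum_j\sum_{x\in A_j}P(x)\ln\frac{m_jP(x)}{\kappa_n(j)}\le\ln m_0+D(\beta\|\kappa_n).$$

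Taking expectations gives (3).

For (4), fix any $V$ and $\beta$. By definition, $D(T\|\widehat\beta V)\le D(T\|\beta V)$. Lemma 2(i) and Pinsker's inequality therefore give

$$(2\rho-1)\|\widehat\beta-\beta\|\le\|\widehat\beta V-T\|+\|T-\beta V\|\le2\sqrt{2D(T\|\beta V)}.\tag{7}$$

Also $\|\kappa_n-\widehat\beta\|\le2k/n$, because $\kappa_n$ mixes $\widehat\beta$ with weight $k/(n+k)$ of the uniform pmf. By Lemma 2(ii) and Jensen's inequality,

$$\mathbb E\|\kappa_n-\beta\|\le\frac{2\sqrt{2k/n}}{2\rho-1}+\frac{2k}n.$$

Lemma 2(iii) with $c=1/(n+k)$ now yields (4). The limits follow from (2)–(4). ∎

### C. Proof of Theorem 2 and Its Corollary

Fix an estimator $R=\widehat P_n(Z^n)$ with finite worst-case risk $\ln M+g$. We bound $g$ below. Under the uniform $P$, every output sequence has positive probability, so $R$ always has full support. Fix $y\in A_l$ and put $u=R(y)$.

For $0\le t<1$, the pmfs $(1-t)\delta_x+t\delta_y$, $x\in A$, share the output pmf $Q_t=(1-t)Q_0+t\delta_l$. Write $\mathbb E_t$ for expectation under $Q_t^n$. By convexity,

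$$\frac1M\sum_{x\in A}\ln\frac1{R(x)}\ge\ln\frac M{1-u}\ge\ln M+u.$$

Averaging the risks of these $M$ pmfs thus gives

$$\ln M+g\ge(1-t)\big(\ln(1-t)+\ln M+\mathbb E_tu\big)+t\,\mathbb E_t\ln\frac tu.\tag{8}$$

At $t=0$, this says that $g\ge\mathbb E_0u>0$, which proves (5) when $l\rho=1$.

Otherwise, take $t=\sqrt{(1-l\rho)/n}\in(0,1)$. Then $Q_t$ and $Q_0$ have the same support, and by (1),

$$nD(Q_t\|Q_0)\le nt^2\,\frac{l\rho}{1-l\rho}\le1.$$

By Jensen's inequality,

$$\mathbb E_t\ln u=\mathbb E_t\ln\frac{u\,Q_0^n(Z^n)}{Q_t^n(Z^n)}+nD(Q_t\|Q_0)\le\ln\mathbb E_0u+1\le\ln g+1.$$

Substituting in (8), and using $(1-t)\ln(1-t)\ge-t$ and $u\ge0$, we obtain

$$g\ge t\ln\frac t{e^2Mg}.$$

If $g<t/(e^3M)$, the right side exceeds $t$, and $t>g$, a contradiction. This proves (5). ∎

For the Corollary, note that $l\rho>l/(l+1)\ge1/2$ and $s\le1-l\rho$. Using $\ln v\le\ln(1+v)\le v$, we get

$$0\le L_n\le r\mu_n\le\frac r{(2l\rho-1)n}.$$

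Moreover, $L_n=0$ if $l\rho=1$. So for all large $n$, $L_n$ is at most the last term of (5), and $0\le\lambda_n\le1$. For such $n$,

$$(\omega(\rho)+\Lambda_n)\lambda_n\le\omega(\rho)+L_n\le\pi_n(W^*).$$

Restricting the estimators can only increase the infimum. The remaining assertions are immediate. ∎

### D. Proof of Theorem 3

*(i)* The lower bound is Lemma 1. For the limit, fix $\epsilon>0$. For $R$ of full support, the set $B_R=\{P:D(P\|R)\ge\Omega(\rho)+\epsilon\}$ is compact. Hence, for $\eta>0$, the set

$$G(R,\eta)=\{(W,Q):\|PW-Q\|>\eta\ \text{ for all }P\in B_R\}$$

is open in the compact space of pairs $(W,Q)$, where $W$ is a $\rho$-QR and $Q\in\Delta_k$.

These sets cover the space. Indeed, by the definition of $\Omega(\rho)$, each fiber $F(W,Q)$ is disjoint from some $B_R$, and $\|PW-Q\|$ is then bounded away from $0$ on $B_R$. Choose a finite subcover $\{G(R_i,\eta_i)\}$, and put $\eta=\min_i\eta_i$ and $c=\min_{i,x}R_i(x)$.

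The querier reports an $R_i$ with $(W,T)\in G(R_i,\eta_i)$. The loss never exceeds $\ln(1/c)$, and it is below $\Omega(\rho)+\epsilon$ whenever $\|PW-T\|\le\eta$. By Pinsker's inequality, Markov's inequality and Lemma 2(ii), this event fails with probability at most $2k/(n\eta^2)$. Since $\eta$ and $c$ do not depend on $W$, $P$ or $n$,

$$\pi_n(\rho)\le\Omega(\rho)+\epsilon+\frac{2k\ln(1/c)}{n\eta^2}.$$

Let $n\to\infty$ and then $\epsilon\to0$.

*(ii)* For the lower bound, fix $a\in A_0$. Give the symbols in $A_0\setminus\{a\}$ the row $Q=\rho\delta_0+(1-\rho)\delta_1$, and those in $A_1$ the row $(1-\rho)\delta_0+\rho\delta_1$. Give every other symbol $x$, including $a$, the row $\delta_{f(x)}$. With $t=(1-\rho)/\rho$, the fiber $F(W,Q)$ contains

$$\delta_x\quad(x\in A_0\setminus\{a\})\qquad\text{and}\qquad P_y=(1-t)\delta_a+t\delta_y\quad(y\in A_1).$$

Suppose all of these have divergence at most $C$ from a full-support $R$. Then $R(A_0\setminus\{a\})\ge(m_0-1)e^{-C}$. Choose $y\in A_1$ with $R(y)\le R(A_1)/m_1$. The log-sum inequality gives

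$$C\ge D(P_y\|R)\ge t\ln m_1-\ln\big(R(a)+R(A_1)\big),$$

so $R(a)+R(A_1)\ge m_1^te^{-C}$. Adding the two bounds, $e^C\ge m_0-1+m_1^t$.

For the upper bound, choose one row of a $\rho$-QR $W$ from each atom. These rows form a matrix in $\mathcal V(\rho)$, so $W$ has rank $k$ by Lemma 2(i). A nonempty fiber therefore spans a linear space of dimension $d\le r-k+1$.

Choose $P_1,\ldots,P_d$ in the fiber to maximize the absolute value of their determinant in a fixed basis of this space. By Cramer's rule, every $P$ in the fiber equals $\sum_ic_iP_i$ with all $|c_i|\le1$. Hence $P\le dR$ pointwise, where $R=\frac1d\sum_iP_i$, and so $D(P\|R)\le\ln d$.

*(iii)* If $\rho=1$, apply Theorem 1. If $m_1=1$, both bounds in (6) equal $\ln m_0=\omega(\rho)$. Otherwise, the lower bound in (6) exceeds $\ln m_0$. ∎

## V. Discussion

The gain in Theorem 2 has a simple source. When $l\rho<1$, a mass of order $n^{-1/2}$ on the symbol $y$ is masked by the noise in the responses. The querier must reserve probability of that order for $y$, and pays for this when the mass is absent.

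For $1/2<\rho<1$, this order is exact for $\pi_n^{lo}(\rho)-\omega(\rho)$. To see this, replace $\kappa_n$ in Section IV-B by $\kappa(j)=(\widehat\beta(j)+n^{-1/2})/(1+kn^{-1/2})$. Then $1/\min_j\kappa(j)=O(n^{1/2})$. By (7) and Lemma 2(ii), $\mathbb E\|\kappa-\beta\|^2=O(1/n)$, uniformly in $V$ and $\beta$. So (1) gives $\mathbb E\,D(\beta\|\kappa)=O(n^{-1/2})$.

It is asked in [1] whether $\pi_n(\rho)\to\omega(\rho)$ for $1/k<\rho\le1/2$. This can fail even for one-to-one $f$. Let $\mathcal X=\mathcal Z$ be the ten two-element subsets of $\{1,\ldots,5\}$, let $f$ be the identity, and let $\rho=2/5$. Let $W$ keep its input with probability $2/5$, and output each of the three pairs disjoint from it with probability $1/5$.

If $P_i$ is uniform on the four pairs containing $i$, then $P_iW$ is uniform: a pair containing $i$ receives mass $\frac14\cdot\frac25$, and any other pair receives $2\cdot\frac14\cdot\frac15$. For every $R$,

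$$\frac15\sum_iD(P_i\|R)=\ln\frac14-\frac1{10}\sum_x\ln R(x)\ge\ln\frac52.$$

By Lemma 1, $\pi_n(2/5)\ge\ln(5/2)>\ln2=\omega(2/5)$ for every $n$.

Two questions remain. First, we have no closed form for $\Omega(\rho)$ in general. Second, when $1/2<\rho<1$ and $m_0>m_1=1$, Theorem 3 proves the limit claimed in [1, Theorem 4], but we do not decide whether the finite-$n$ bound (3) extends to all $\rho$-QRs. For every other $f$ and $\rho>1/2$, that theorem is either proved or disproved above.

## Appendix: Proof of Lemma 2

*(i)* Write $V=\rho I+(1-\rho)U$ with $U$ stochastic. Since $\|vU\|\le\|v\|$, the triangle inequality gives the claim.

*(ii)* By (1),

$$\mathbb E\,D(T\|\alpha)\le\sum_{j:\,\alpha(j)>0}\frac{\operatorname{Var}T(j)}{\alpha(j)}=\sum_{j:\,\alpha(j)>0}\frac{1-\alpha(j)}n\le\frac kn.$$

*(iii)* The terms of $D(\beta\|\kappa)$ with $\beta(j)\le\kappa(j)$ are nonpositive. For the others,

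$$\beta(j)\ln\frac{\beta(j)}{\kappa(j)}=\big(\beta(j)-\kappa(j)\big)\ln\frac{\beta(j)}{\kappa(j)}+\kappa(j)\ln\frac{\beta(j)}{\kappa(j)}\le\big(\beta(j)-\kappa(j)\big)\Big(\ln\frac1c+1\Big).$$

The positive differences $\beta(j)-\kappa(j)$ sum to $\frac12\|\beta-\kappa\|$. ∎
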